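\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\phi}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\hbeta}{\widehat{\beta}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\pt}{\partial_t}
\newcommand{\pn}{\partial_{\boldsymbol{\nu}}}
\newcommand{\difft}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\into}{\int_{\Omega}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\CO}{C^0(\overline{\Omega})}

\begin{document}

\begin{center}
{\Large\bf A short proof of well-posedness for a nonisothermal\\[2mm]
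tumor growth model of Caginalp type}
\vskip0.4cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We consider the model of Cavalleri, Colli, and Rocca for tumor growth under hyperthermia, in which a viscous or nonviscous Cahn--Hilliard equation with a mass source interacts with a temperature and a nutrient. We give short proofs of their theorems on existence, regularity, and continuous dependence. With the enthalpy as an unknown, a single $L^2$ estimate bounds all the coupling terms. The energy estimate then concerns the Cahn--Hilliard equation alone, and a Faedo--Galerkin scheme converges without any regularization of the potential. The argument also removes the growth condition on the convex part of the potential.

\vskip3mm
\noindent{\bf Key words:} Cahn--Hilliard equation, Caginalp system, enthalpy, mass source, well-posedness, tumor growth.

\vskip3mm
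\noindent{\bf AMS (MOS) Subject Classification:} 35K35, 35D30, 35B65, 35A02, 35Q92.
\end{abstract}

\section{Introduction}

Hyperthermia therapy attacks a tumor by heating the tissue that contains it. Heat damages tumor cells and also changes the uptake of nutrients, so a model of the treatment has to follow the temperature, the tumor, and the nutrient together. Cavalleri, Colli, and Rocca \cite{CCR25} proposed such a model and proved that it is well posed. They later built an optimal control theory on this result \cite{CCR26}. Our purpose is to prove their three well-posedness theorems by a simpler argument.

\medskip
\noindent\textbf{The PDE system.} Let $\Omega\subset\RR^d$, $d\in\{2,3\}$, be a bounded domain of class $C^2$, and let $T>0$. The temperature $\theta$, the tumor phase $\phi$, the chemical potential $\mu$, and the nutrient concentration $\sigma$ solve
\begin{subequations}\label{eq:problem}
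\begin{align}
&\pt(\theta+\ell\phi)-\Delta\theta=u,\label{eq:temp}\\
&\pt\phi-\Delta\mu=S,\label{eq:ch1}\\
&\mu=\tau\pt\phi-\Delta\phi+\beta(\phi)+g,\label{eq:ch2}\\
&\pt\sigma-\Delta(\sigma-\chi\phi)=R\label{eq:nutrient}
\end{align}
\end{subequations}
in $Q\coloneqq\Omega\times(0,T)$, where we abbreviate
\begin{equation}\label{eq:SgR}
\begin{aligned}
S&\coloneqq(\lambda_P\sigma-\lambda_A-\lambda_E\theta)h(\phi),\\
g&\coloneqq\pi(\phi)-\chi\sigma-\Lambda\theta,\\
R&\coloneqq-\lambda_C\sigma h(\phi)+\lambda_B(\sigma_B-\sigma)-\lambda_D\sigma k(\theta).
\end{aligned}
\end{equation}
The boundary and initial conditions are
\begin{alignat}{2}
&\pn\theta=\pn\phi=\pn\mu=\pn\sigma=0&&\qquad\text{on }\partial\Omega\times(0,T),\label{eq:bc}\\
&\theta(0)=\theta_0,\quad\phi(0)=\phi_0,\quad\sigma(0)=\sigma_0&&\qquad\text{in }\Omega.\label{eq:ic}
\end{alignat}
Here $u$ is the applied heat, $S$ describes proliferation and cell death, and $R$ describes the supply and consumption of the nutrient. The function $\beta+\pi$ is the derivative of a double-well potential $\hbeta+\hpi$ with convex part $\hbeta$. The model is derived in \cite{CCR25}.

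The thermal coupling is that of Caginalp's conserved phase-field system \cite{Cag88}. A variant of that system with a mass source and thermal memory is studied in \cite{CGSS22}, and other tumor models with temperature appear in \cite{Ipo21,GIM25}. The main obstacle in the analysis of \eqref{eq:problem} is the term $\into S\mu\dx$ in the energy balance: the source $S$ is unbounded, and the dissipation controls $\nabla\mu$ but not the mean value of $\mu$. In the isothermal case, this term led Garcke and Lam \cite{GL17} to assume that the potential grows at most quadratically.

In \cite{CCR25} the obstacle is overcome under the weaker condition
\begin{equation}\label{eq:growth}
|\beta(r)|\le C_\beta\bigl(\hbeta(r)+1\bigr)\qquad\text{for all }r\in\RR.
\end{equation}
That proof, the only one we know of for this system, uses a Yosida regularization of $\beta$ and a Faedo--Galerkin scheme, with two successive limits. Existence rests on three a priori estimates, each closed by the Gronwall lemma. The first uses the heat balance integrated in time, the second uses the inverse Neumann Laplacian to bound $\beta(\phi)$ in $L^1(Q)$, and the third is an energy estimate for the whole system.

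\medskip
\noindent\textbf{Idea of the proof.} In terms of the enthalpy $w\coloneqq\theta+\ell\phi$, equation \eqref{eq:temp} becomes
\[
\pt w-\Delta(w-\ell\phi)=u,
\]
which has the same form as \eqref{eq:nutrient} and does not contain $\pt\phi$. Existence then follows in three steps.
\begin{enumerate}
\item[(i)] We multiply the equations for $w$, $\phi$, $\sigma$ by $w$, $\phi$, $\sigma$. This bounds $S$ in $L^\infty(0,T;L^2(\Omega))$ and $g$ in $L^2(0,T;H^1(\Omega))$.
\item[(ii)] We regard $S$ and $g$ as given and multiply \eqref{eq:ch1} by $\mu-g$. The mean value of $\mu-g$ is bounded linearly by the square root of the dissipation, so Young's inequality closes the estimate.
\item[(iii)] Since $H^2(\Omega)$ is compactly embedded in $\CO$, the Galerkin approximations of $\phi$ converge uniformly in space at almost every time. This identifies the limit of $\beta(\phi)$, however fast $\beta$ grows.
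\end{enumerate}
Thus we need one approximation, two estimates, and one application of the Gronwall lemma. We use neither \eqref{eq:growth}, nor the inverse Laplacian, nor the theory of maximal monotone operators. A third estimate gives regularity, and step (i) applied to the difference of two solutions gives continuous dependence.

Several ingredients come from earlier work. We take from \cite{CCR25} the idea of testing \eqref{eq:ch1} by $\phi$ before the energy estimate, and the test by $\pt\mu$ in the regularity proof. The enthalpy is a classical unknown in phase change problems (see \cite{BS96}), and it serves as a test function in the last step of the continuous dependence proof in \cite{CCR25}. The control of the mean value in (ii) is a standard device for singular potentials \cite{KNP95,MZ04,GMS09}. The closest use we know of is by Grasselli, Scarpa, and Signori \cite{GSS24}, who treat a Cahn--Hilliard equation with a bounded source and a given forcing in the chemical potential. What we add is the observation that (i) uncouples the system, and that (ii) and (iii) then apply to the original potential.

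\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{sec:prelim} lists the classical facts that we use, and Section~\ref{sec:main} contains the assumptions and the statements. Existence, regularity, and continuous dependence are proved in Sections~\ref{sec:existence}, \ref{sec:reg}, and~\ref{sec:cd}.

\section{Notation and preliminaries}\label{sec:prelim}

\textbf{Notation.} We set
\[
H\coloneqq L^2(\Omega),\qquad V\coloneqq H^1(\Omega),\qquad W\coloneqq\{v\in H^2(\Omega):\pn v=0\text{ on }\partial\Omega\},
\]
with the usual inclusions $V\subset H\subset V^*$. The symbols $(\cdot,\cdot)$ and $\norm{\cdot}$ stand for the scalar product and norm of $H$ or $H^d$, and $\overline v$ is the mean value of $v$ over $\Omega$. We shorten $L^p(0,T;X)$ and $H^1(0,T;X)$ to $L^p(X)$ and $H^1(X)$, and similarly for other Bochner spaces. The letter $C$ denotes constants that depend only on the data, and never on the discretization index $n$.

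\medskip
\noindent\textbf{The Neumann--Laplace operator.} Define $A\colon V\to V^*$ by $\langle Av,z\rangle\coloneqq(\nabla v,\nabla z)$, so that $Av=-\Delta v$ for $v\in W$. By elliptic regularity, $I+\delta A\colon W\to H$ is an isomorphism for every $\delta>0$, and we may take $\norm{v}_W^2\coloneqq\norm{v}^2+\norm{Av}^2$.

Let $\{e_i\}_{i\ge0}\subset W$ be an orthonormal basis of $H$ made of eigenfunctions of $A$, with $e_0$ constant. Let $P_n$ be the orthogonal projection of $H$ onto $V_n\coloneqq\operatorname{span}\{e_0,\dots,e_n\}$. The space $V_n$ contains the constants and is invariant under $A$, and $P_n$ commutes with $A$ on $W$. Expansion in this basis shows that $P_n$ and $(I+\delta A)^{-1}$ have norm at most $1$ on each of $H$, $V$, $W$, and converge strongly to the identity there as $n\to\infty$ and $\delta\to0$.

\medskip
\noindent\textbf{Useful inequalities.} We use the embedding $V\subset L^4(\Omega)$, the compact embeddings $V\subset H$ and $W\subset\CO$, and the Poincar\'e inequality $\norm{v-\overline v}\le C\norm{\nabla v}$. For $v\in H^1(V_n)$, integrating the identity $\norm{\pt v+Av}^2=\norm{\pt v}^2+\difft\norm{\nabla v}^2+\norm{Av}^2$ gives
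\begin{equation}\label{eq:heat}
\norm{v}_{H^1(H)\cap L^\infty(V)\cap L^2(W)}\le C\bigl(\norm{v(0)}_V+\norm{\pt v+Av}_{L^2(H)}\bigr).
\end{equation}

\medskip
\noindent\textbf{Compactness and continuity in time.} We need three standard facts.
\begin{enumerate}
\item[(F1)] Let $X_0\subset X_1\subset X_2$ be continuously embedded Banach spaces, the first embedding being compact. Then bounded subsets of $L^2(X_0)\cap H^1(X_2)$ are relatively compact in $L^2(X_1)$ \cite[Corollary~4]{Sim87}.
\item[(F2)] If $f_n$ is bounded in $L^2(H)$ and $f_n(t)\to f(t)$ in $H$ for a.e.\ $t$, then $f\in L^2(H)$ and $f_n\to f$ weakly in $L^2(H)$. Indeed, Vitali's theorem gives $f_n\to f$ in $L^1(H)$, which identifies every weak cluster point.
\item[(F3)] We have $H^1(V^*)\cap L^2(V)\subset C^0([0,T];H)$ and $H^1(H)\cap L^2(W)\subset C^0([0,T];V)$. Moreover, $C^0([0,T];H)\cap L^\infty(V)$ is contained in the space $C^0_w([0,T];V)$ of weakly continuous $V$-valued functions \cite[Chapters~1 and~3]{LM72}.
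\end{enumerate}

\section{Hypotheses and main results}\label{sec:main}

Our assumptions are those of \cite{CCR25}, with \eqref{eq:growth} omitted.
\begin{enumerate}
\item[(H1)] The constants satisfy $\ell,\Lambda,\chi>0$ and $\tau,\lambda_P,\lambda_A,\lambda_E,\lambda_C,\lambda_B,\lambda_D\ge0$.
\item[(H2)] We have $\sigma_B\in L^2(Q)$ and $u\in L^\infty(Q)$, with $\norm{u}_{L^\infty(Q)}\le M$.
\item[(H3)] The functions $h,k\colon\RR\to[0,\infty)$ are bounded and Lipschitz continuous.
\item[(H4)] We have $\beta=\hbeta'$ and $\pi=\hpi'$ with $\hbeta,\hpi\in C^2(\RR)$. The function $\hbeta$ is convex, $\hbeta\ge\hbeta(0)=0$, and $\pi'$ is bounded.
\end{enumerate}

\begin{remark}
By (H4), $\beta$ is nondecreasing and $\beta(0)=0$. This has two consequences. First, every $v\in W$ is bounded, so $\beta(v)\in V$ and
\begin{equation}\label{eq:sign}
(\beta(v),Av)=\into\beta'(v)|\nabla v|^2\dx\ge0\qquad\text{for all }v\in W.
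\end{equation}
Second, for every $K>0$ there is a constant $C_K$ such that
\begin{equation}\label{eq:MZ}
|\beta(r)|\le\beta(r)(r-m)+C_K\qquad\text{for all }r\in\RR,\ |m|\le K.
\end{equation}
Indeed, if $|r|\ge K+1$, then $\beta(r)(r-m)=|\beta(r)|\,|r-m|\ge|\beta(r)|$. The remaining pairs $(r,m)$ lie in a compact set.
\end{remark}

\begin{defn}\label{def:weak}
A weak solution of \eqref{eq:problem}--\eqref{eq:ic} is a quadruplet $(\theta,\phi,\mu,\sigma)$ with
\begin{gather*}
\theta\in H^1(V^*)\cap C^0([0,T];H)\cap L^2(V),\qquad
\phi\in H^1(V^*)\cap C^0_w([0,T];V)\cap L^2(W),\\
\mu\in L^2(V),\qquad
\sigma\in H^1(H)\cap C^0([0,T];V)\cap L^2(W),
\end{gather*}
such that \eqref{eq:ic} holds and the equations \eqref{eq:problem}, with $A$ in place of $-\Delta$, hold in $V^*$ a.e.\ in $(0,T)$.
\end{defn}

This is the notion of solution used in \cite{CCR25}. The next three results contain Theorems~3.5, 3.6, and~3.8 of that paper.

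\begin{thm}[Existence of weak solutions]\label{thm:existence}
Let {\rm(H1)--(H4)} hold, and let
\begin{equation}\label{eq:data1}
\theta_0\in H,\qquad\phi_0\in V,\qquad\hbeta(\phi_0)\in L^1(\Omega),\qquad\sigma_0\in V.
\end{equation}
Then there is a weak solution such that $\tau^{1/2}\phi\in H^1(H)$ and
\begin{equation}\label{eq:est1}
\begin{split}
&\norm{\theta}_{H^1(V^*)\cap L^\infty(H)\cap L^2(V)}+\norm{\phi}_{H^1(V^*)\cap L^\infty(V)\cap L^2(W)}+\norm{\tau^{1/2}\phi}_{H^1(H)}\\
&\quad+\norm{\beta(\phi)}_{L^2(H)}+\norm{\mu}_{L^2(V)}+\norm{\sigma}_{H^1(H)\cap L^\infty(V)\cap L^2(W)}\le C_1,
\end{split}
\end{equation}
where $C_1$ depends only on $M$ and the remaining data.
\end{thm}

\begin{thm}[Regularity]\label{thm:reg}
Let {\rm(H1)--(H4)} hold, and let
\begin{equation}\label{eq:data2}
\theta_0\in V\cap L^\infty(\Omega),\qquad\phi_0\in W\cap H^3(\Omega),\qquad\sigma_0\in V.
\end{equation}
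Then there is a weak solution that satisfies \eqref{eq:est1} and
\begin{equation}\label{eq:est2}
\begin{split}
&\norm{\theta}_{H^1(H)\cap L^\infty(V)\cap L^2(W)\cap L^\infty(Q)}+\norm{\phi}_{W^{1,\infty}(V^*)\cap H^1(V)\cap L^\infty(W)}\\
&\quad+\norm{\mu}_{L^\infty(V)\cap L^2(W)}\le C_2,
\end{split}
\end{equation}
where $C_2$ depends only on $M$ and the remaining data. In particular, \eqref{eq:problem} holds a.e.\ in $Q$.
\end{thm}

A weak solution for which the norms in \eqref{eq:est2} are finite is called a \emph{strong solution}.

\begin{thm}[Continuous dependence]\label{thm:cd}
Let {\rm(H1)--(H4)} hold. For $i=1,2$, let $(\theta_i,\phi_i,\mu_i,\sigma_i)$ be a strong solution with heat source $u_i$ as in {\rm(H2)} and initial data $(\theta_{0,i},\phi_{0,i},\sigma_{0,i})$ as in \eqref{eq:data2}. Then
\begin{equation}\label{eq:est3}
\begin{split}
&\norm{\theta_1-\theta_2}_{L^\infty(H)\cap L^2(V)}+\norm{\phi_1-\phi_2}_{L^\infty(H)\cap L^2(W)}\\
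&\qquad+\norm{\tau^{1/2}(\phi_1-\phi_2)}_{L^\infty(V)}+\norm{\sigma_1-\sigma_2}_{L^\infty(H)\cap L^2(V)}\\
&\quad\le C_3\Bigl(\norm{\theta_{0,1}-\theta_{0,2}}+\norm{\phi_{0,1}-\phi_{0,2}}+\norm{\tau^{1/2}(\phi_{0,1}-\phi_{0,2})}_V\\
&\qquad\qquad+\norm{\sigma_{0,1}-\sigma_{0,2}}+\norm{u_1-u_2}_{L^2(H)}\Bigr),
\end{split}
\end{equation}
where $C_3$ depends only on $M$ and the remaining data of the two problems. In particular, strong solutions are unique.
\end{thm}

\begin{remark}
Hypothesis (H4) allows $\hbeta(r)=e^{r^2}-1$, which violates \eqref{eq:growth}. As in \cite{CCR25}, the potential must be finite on all of $\RR$.
\end{remark}

\section{Existence of weak solutions}\label{sec:existence}

We prove Theorem~\ref{thm:existence} by discretizing the system in the unknowns $(w,\phi,\mu,\sigma)$.

\subsection{The approximated problem}

\textbf{Initial data.} The projections $P_n\phi_0$ need not have bounded energy, so we first smooth $\phi_0$ by the usual resolvent. For $j\ge1$, let $v_j\coloneqq(I+j^{-1}A)^{-1}\phi_0\in W$. Then $v_j\to\phi_0$ in $V$, and convexity and \eqref{eq:sign} give
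\[
\into\hbeta(v_j)\dx-\into\hbeta(\phi_0)\dx\le(\beta(v_j),v_j-\phi_0)=-j^{-1}(\beta(v_j),Av_j)\le0.
\]
For fixed $j$, we have $P_nv_j\to v_j$ in $W$, and hence uniformly on $\overline\Omega$. We can therefore choose $n_1<n_2<\cdots$ so that the functions $\phi_{0,n_j}\coloneqq P_{n_j}v_j$ satisfy, along $n=n_j$,
\begin{equation}\label{eq:phi0n}
\phi_{0,n}\to\phi_0\ \text{ in }V,\qquad\norm{\phi_{0,n}}_V\le\norm{\phi_0}_V,\qquad\into\hbeta(\phi_{0,n})\dx\le\into\hbeta(\phi_0)\dx+1.
\end{equation}
In this section, $n$ runs through this sequence.

\medskip
\noindent\textbf{Faedo--Galerkin discretization.} We omit the index $n$ from the discrete solution until we pass to the limit. We look for $V_n$-valued functions $w,\phi,\mu,\sigma$ such that
\begin{subequations}\label{eq:G}
\begin{align}
&\pt w+Aw=\ell A\phi+P_nu,\label{eq:Gw}\\
&\pt\phi+A\mu=P_nS,\label{eq:Gphi}\\
&\mu=\tau\pt\phi+A\phi+P_n\beta(\phi)+P_ng,\label{eq:Gmu}\\
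&\pt\sigma+A\sigma=\chi A\phi+P_nR,\label{eq:Gsigma}
\end{align}
\end{subequations}
with $w(0)=P_n(\theta_0+\ell\phi_0)$, $\phi(0)=\phi_{0,n}$, and $\sigma(0)=P_n\sigma_0$. Here $S,g,R$ are given by \eqref{eq:SgR} with $\theta\coloneqq w-\ell\phi$. Eliminating $\mu$ yields
\begin{equation}\label{eq:ode}
\pt\phi=(I+\tau A)^{-1}\bigl[P_nS-A\bigl(A\phi+P_n\beta(\phi)+P_ng\bigr)\bigr].
\end{equation}
Thus $y=(w,\phi,\sigma)$ has to solve an ordinary differential equation $y'=F(y)+b(t)$ in $V_n^3$. The function $b$ is square integrable, and $F$ is locally Lipschitz continuous because $V_n\subset\CO$. There is a unique maximal solution, and if it is bounded, it is defined on $[0,T]$ and belongs to $H^1(V_n^3)$. By \eqref{eq:ode} and \eqref{eq:Gmu}, $\pt\phi$ and $\mu$ are continuous in time.

\subsection{A priori estimates}

\textbf{First a priori estimate.} Set
\begin{equation}\label{eq:YD}
Y\coloneqq\norm{w}^2+\norm{\phi}^2+\tau\norm{\nabla\phi}^2+\norm{\sigma}^2,\qquad
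D\coloneqq\norm{\nabla w}^2+\norm{A\phi}^2+\norm{\nabla\sigma}^2.
\end{equation}
We test \eqref{eq:Gw}, \eqref{eq:Gphi}, \eqref{eq:Gsigma} by $w$, $\phi$, $\sigma$, respectively, and compute $(A\mu,\phi)=(\mu,A\phi)$ from \eqref{eq:Gmu}. The sum is
\begin{equation}\label{eq:identity}
\tfrac12Y'+D+(\beta(\phi),A\phi)=(\ell w+\chi\sigma-g,A\phi)+(u,w)+(S,\phi)+(R,\sigma).
\end{equation}
The term with $\beta$ is nonnegative by \eqref{eq:sign}. Since $h$, $k$, and $\pi'$ are bounded,
\begin{equation}\label{eq:linear}
\norm{S}+\norm{g}\le C(1+Y^{1/2}),\qquad\norm{R}\le C(\norm{\sigma_B}+Y^{1/2}).
\end{equation}
Young's inequality gives $Y'+D\le C(1+Y+\norm{u}^2+\norm{\sigma_B}^2)$. By the Gronwall lemma, the discrete solution is global and
\begin{equation}\label{eq:first}
\norm{w}_{L^\infty(H)\cap L^2(V)}+\norm{\phi}_{L^\infty(H)\cap L^2(W)}+\norm{\sigma}_{L^\infty(H)\cap L^2(V)}\le C.
\end{equation}
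From $\theta=w-\ell\phi$, \eqref{eq:linear}, and $\nabla g=\pi'(\phi)\nabla\phi-\chi\nabla\sigma-\Lambda\nabla\theta$, we deduce
\begin{equation}\label{eq:coupling}
\norm{\theta}_{L^\infty(H)\cap L^2(V)}+\norm{S}_{L^\infty(H)}+\norm{g}_{L^2(V)}+\norm{R}_{L^2(H)}\le C.
\end{equation}
The right-hand side of \eqref{eq:Gsigma} is now bounded in $L^2(H)$, so \eqref{eq:heat} yields
\begin{equation}\label{eq:sigma}
\norm{\sigma}_{H^1(H)\cap L^\infty(V)\cap L^2(W)}\le C.
\end{equation}

\medskip
\noindent\textbf{Second a priori estimate.} We work with
\begin{equation}\label{eq:eta}
\eta\coloneqq\mu-P_ng=\tau\pt\phi+A\phi+P_n\beta(\phi).
\end{equation}
By \eqref{eq:first}, $|\overline\phi|$ and $\norm{\phi-\overline\phi}$ are bounded on $[0,T]$. We apply \eqref{eq:MZ} with $m=\overline\phi$, test \eqref{eq:eta} by $\phi-\overline\phi\in V_n$, and use the Poincar\'e inequality:
\begin{align*}
\norm{\beta(\phi)}_{L^1(\Omega)}&\le(\beta(\phi),\phi-\overline\phi)+C
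=(\eta-\overline\eta-\tau\pt\phi,\phi-\overline\phi)-\norm{\nabla\phi}^2+C\\
&\le C\bigl(1+\norm{\nabla\eta}+\tau\norm{\pt\phi}\bigr).
\end{align*}
Testing \eqref{eq:eta} by $1$ gives $\overline\eta=\tau\,\overline{\pt\phi}+\overline{\beta(\phi)}$. Hence
\begin{equation}\label{eq:mean}
\norm{\eta}_V\le C\bigl(1+\norm{\nabla\eta}+\tau\norm{\pt\phi}\bigr)\qquad\text{on }[0,T].
\end{equation}

Let $E\coloneqq\frac12\norm{\nabla\phi}^2+\into\hbeta(\phi)\dx\ge0$, so that $(\pt\phi,\eta)=E'+\tau\norm{\pt\phi}^2$. We test \eqref{eq:Gphi} by $\eta$ and note that $(AP_ng,\eta)=(g,A\eta)=(\nabla g,\nabla\eta)$. By \eqref{eq:mean} and Young's inequality,
\begin{align*}
E'+\tau\norm{\pt\phi}^2+\norm{\nabla\eta}^2&=(S,\eta)-(\nabla g,\nabla\eta)\le\bigl(\norm{S}+\norm{\nabla g}\bigr)\norm{\eta}_V\\
&\le\tfrac12\bigl(\tau\norm{\pt\phi}^2+\norm{\nabla\eta}^2\bigr)+C\bigl(1+\norm{S}^2+\norm{\nabla g}^2\bigr).
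\end{align*}
The last term is bounded in $L^1(0,T)$ by \eqref{eq:coupling}, and $E(0)\le C$ by \eqref{eq:phi0n}. We integrate in time and use \eqref{eq:mean} and $\mu=\eta+P_ng$ to obtain
\begin{equation}\label{eq:second}
\norm{\phi}_{L^\infty(V)}+\norm{\tau^{1/2}\pt\phi}_{L^2(H)}+\norm{\mu}_{L^2(V)}\le C.
\end{equation}
Finally, since $\norm{Av}_{V^*}\le\norm{v}_V$, we read off from \eqref{eq:Gw}--\eqref{eq:Gmu} that
\begin{equation}\label{eq:comparison}
\norm{\pt w}_{L^2(V^*)}+\norm{\pt\phi}_{L^2(V^*)}+\norm{P_n\beta(\phi)}_{L^2(H)}\le C.
\end{equation}

\subsection{Passage to the limit}\label{sec:limit}

We restore the index $n$. By \eqref{eq:first}--\eqref{eq:sigma}, \eqref{eq:second}, and \eqref{eq:comparison}, the quadruplet $(\theta_n,\phi_n,\mu_n,\sigma_n)$ satisfies \eqref{eq:est1} with $P_n\beta(\phi_n)$ in place of $\beta(\phi)$. A subsequence converges weakly or weakly-$*$ in the corresponding spaces to some $(\theta,\phi,\mu,\sigma)$. By (F1), $\theta_n\to\theta$ in $L^2(H)$, while $\phi_n\to\phi$ and $\sigma_n\to\sigma$ in $L^2(\CO)$. Along a further subsequence, for a.e.\ $t$,
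\[
\theta_n(t)\to\theta(t)\ \text{ in }H,\qquad\phi_n(t)\to\phi(t)\ \text{ and }\ \sigma_n(t)\to\sigma(t)\ \text{ uniformly on }\overline\Omega.
\]

Let $f_n$ be any of $\beta(\phi_n)$, $S_n$, $g_n$, $R_n$, and let $f$ be the same expression evaluated at the limit. At each of these times, $f_n(t)\to f(t)$ in $H$, because $\beta$ is continuous and $h,k,\pi$ are Lipschitz continuous. Therefore
\[
\norm{P_nf_n(t)-f(t)}\le\norm{f_n(t)-f(t)}+\norm{P_nf(t)-f(t)}\to0.
\]
The sequence $P_nf_n$ is bounded in $L^2(H)$ by \eqref{eq:coupling} and \eqref{eq:comparison}. By (F2), $f\in L^2(H)$ and $P_nf_n\to f$ weakly in $L^2(H)$.

The other terms in \eqref{eq:G} are linear, so each equation passes to the weak limit in $L^2(V^*)$. This gives \eqref{eq:problem} in the sense of Definition~\ref{def:weak}. The initial conditions pass to the limit because evaluation at $t=0$ is a bounded linear map from $H^1(V^*)$ to $V^*$. Estimate \eqref{eq:est1} follows from lower semicontinuity, and the required continuity in time from (F3). This proves Theorem~\ref{thm:existence}.\qed

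\section{Regularity}\label{sec:reg}

Assume \eqref{eq:data2}. We use the scheme \eqref{eq:G} with $\phi_{0,n}\coloneqq P_n\phi_0$, again omitting the index $n$. Since $P_n\phi_0\to\phi_0$ in $W$, condition \eqref{eq:phi0n} holds for large $n$, and so do all the estimates of Section~\ref{sec:existence}. Moreover, $w(0)$ is now bounded in $V$. Applying \eqref{eq:heat} to \eqref{eq:Gw}, we find
\begin{equation}\label{eq:w}
\norm{w}_{H^1(H)\cap L^\infty(V)\cap L^2(W)}\le C.
\end{equation}
Together with \eqref{eq:sigma} and \eqref{eq:second}, this bounds $\theta$ and $g$ in $V$, uniformly on $[0,T]$. Writing $z\coloneqq\pt\phi$, we then infer from \eqref{eq:mean} that
\begin{equation}\label{eq:meanmu}
\norm{\mu}_V\le C(1+N^{1/2})\quad\text{on }[0,T],\qquad\text{where }N\coloneqq\norm{\nabla\mu}^2+\tau\norm{z}^2.
\end{equation}

\medskip
\noindent\textbf{Estimate at the initial time.} By \eqref{eq:Gmu}, we have $\tau z(0)=\mu(0)-\xi$ with
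\[
\xi\coloneqq P_n\bigl(A\phi_0+\beta(P_n\phi_0)+g(0)\bigr).
\]
The function $\xi$ is bounded in $V$, because $A\phi_0\in V$ and $P_n\phi_0$ is bounded in $W\subset\CO$. Testing \eqref{eq:Gphi} at $t=0$ by $\tau z(0)=\mu(0)-\xi$ gives $N(0)=\tau(S(0),z(0))+(\nabla\mu(0),\nabla\xi)$. By Young's inequality,
\begin{equation}\label{eq:N0}
N(0)\le\tau\norm{S(0)}^2+\norm{\nabla\xi}^2\le C.
\end{equation}

\medskip
\noindent\textbf{Third a priori estimate.} The functions $S$, $g$, $\beta(\phi)$ belong to $H^1(H)$, since they depend in a locally Lipschitz way on $(w,\phi,\sigma)\in H^1(V_n^3)$. Hence $z,\mu\in H^1(V_n)$ by \eqref{eq:ode} and \eqref{eq:Gmu}. Almost everywhere in $Q$,
\[
|\pt S|+|\pt g|\le C\bigl(|\pt w|+|\pt\sigma|+(1+|\theta|+|\sigma|)|z|\bigr).
\]
As $\theta$ and $\sigma$ are bounded in $L^\infty(V)$ and $V\subset L^4(\Omega)$, it follows that
\begin{equation}\label{eq:dtS}
\norm{\pt S}+\norm{\pt g}\le C\bigl(\norm{\pt w}+\norm{\pt\sigma}+\norm{z}+\norm{\nabla z}\bigr).
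\end{equation}
Also, testing \eqref{eq:Gphi} by $z$ yields
\begin{equation}\label{eq:z}
\norm{z}^2\le\norm{S}^2+2\norm{\nabla\mu}\,\norm{\nabla z}.
\end{equation}

Now we test \eqref{eq:Gphi} by $\pt\mu$ and compute $(z,\pt\mu)$ from the time derivative of \eqref{eq:Gmu}:
\[
\difft\Bigl(\tfrac12N-(S,\mu)\Bigr)+\norm{\nabla z}^2+\into\beta'(\phi)z^2\dx=-(\pt S,\mu)-(\pt g,z).
\]
The integral is nonnegative. By \eqref{eq:dtS}, Young's inequality, and then \eqref{eq:z}, the right-hand side is at most
\begin{align*}
&\tfrac14\norm{\nabla z}^2+C\bigl(\norm{\pt w}^2+\norm{\pt\sigma}^2+\norm{\mu}^2+\norm{z}^2\bigr)\\
&\quad\le\tfrac12\norm{\nabla z}^2+C\bigl(\norm{\pt w}^2+\norm{\pt\sigma}^2+\norm{\mu}_V^2+\norm{S}^2\bigr).
\end{align*}
The last bracket is bounded in $L^1(0,T)$ by \eqref{eq:coupling}, \eqref{eq:sigma}, \eqref{eq:second}, and \eqref{eq:w}. Furthermore, $|(S,\mu)|\le\frac14N+C$ on $[0,T]$ by \eqref{eq:coupling} and \eqref{eq:meanmu}. Integration in time and \eqref{eq:N0} thus bound $N$ in $L^\infty(0,T)$ and $\nabla z$ in $L^2(H^d)$. In view of \eqref{eq:meanmu} and \eqref{eq:z}, we conclude that
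\begin{equation}\label{eq:third}
\norm{\mu}_{L^\infty(V)}+\norm{\tau^{1/2}z}_{L^\infty(H)}+\norm{z}_{L^2(V)}\le C.
\end{equation}

\medskip
\noindent\textbf{Consequences and passage to the limit.} By \eqref{eq:third}, equation \eqref{eq:Gphi} bounds $z$ in $L^\infty(V^*)$ and $A\mu$ in $L^2(H)$. Testing \eqref{eq:Gmu} by $A\phi$ and using \eqref{eq:sign}, we get
\[
\norm{A\phi}\le\norm{\mu-\tau z-g}\le C\qquad\text{on }[0,T].
\]
Hence \eqref{eq:w} also holds for $\theta=w-\ell\phi$. These bounds are preserved in the limit of Section~\ref{sec:limit}. They give all of \eqref{eq:est2}, except for the $L^\infty(Q)$ norm of $\theta$.

\medskip
\noindent\textbf{Boundedness of the temperature.} We restore the index $n$ and let $\zeta_n\in H^1(V_n)$ solve $\pt\zeta_n+A\zeta_n=-\ell z_n$ with $\zeta_n(0)=0$. Testing by $A^2\zeta_n$ gives
\[
\frac12\difft\norm{A\zeta_n}^2=-\norm{\nabla A\zeta_n}^2-\ell(\nabla z_n,\nabla A\zeta_n)\le\frac{\ell^2}{4}\norm{\nabla z_n}^2.
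\]
By \eqref{eq:third} and \eqref{eq:heat}, $\zeta_n$ is bounded in $H^1(H)\cap L^\infty(W)$. A weak-$*$ cluster point $\zeta$ therefore satisfies $\norm{\zeta}_{L^\infty(Q)}\le C$, and $\theta-\zeta$ solves the heat equation with source $u$ and initial value $\theta_0$. For either sign, the function $q\coloneqq\pm(\theta-\zeta)-\norm{\theta_0}_{L^\infty(\Omega)}-Mt$ satisfies
\[
\pt q+Aq=\pm u-M\le0,\qquad q(0)\le0.
\]
Testing by the positive part of $q$ shows that $q\le0$. Thus $\norm{\theta}_{L^\infty(Q)}\le C+\norm{\theta_0}_{L^\infty(\Omega)}+MT$, and Theorem~\ref{thm:reg} is proved.\qed

\section{Continuous dependence}\label{sec:cd}

Take two strong solutions as in Theorem~\ref{thm:cd}. In this section, $\theta,\phi,\mu,\sigma,u,S,g,R$ denote the differences $\theta_1-\theta_2,\dots,R_1-R_2$. We put $w\coloneqq\theta+\ell\phi$ and define $Y$ and $D$ by \eqref{eq:YD}. For the moment, constants may also depend on the norms of $\phi_1,\phi_2,\theta_2$ in $L^\infty(Q)$ and of $\sigma_2$ in $L^2(W)$, which are finite.

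The differences satisfy \eqref{eq:G} a.e.\ in $Q$, with $P_n$ removed and $\beta(\phi_1)-\beta(\phi_2)$ in place of $\beta(\phi)$. Since $w,\sigma\in H^1(H)\cap L^2(W)$, $\phi\in H^1(V)\cap L^2(W)$, and $\mu\in L^2(W)$, the computation leading to \eqref{eq:identity} applies and gives
\[
\tfrac12Y'+D=\bigl(\ell w+\chi\sigma-g-\beta(\phi_1)+\beta(\phi_2),A\phi\bigr)+(u,w)+(S,\phi)+(R,\sigma).
\]
The differences of the sources are
\begin{align*}
S&=(\lambda_P\sigma-\lambda_E\theta)h(\phi_1)+(\lambda_P\sigma_2-\lambda_A-\lambda_E\theta_2)\bigl(h(\phi_1)-h(\phi_2)\bigr),\\
R&=-\bigl(\lambda_Ch(\phi_1)+\lambda_B+\lambda_Dk(\theta_1)\bigr)\sigma\\
&\quad-\lambda_C\sigma_2\bigl(h(\phi_1)-h(\phi_2)\bigr)-\lambda_D\sigma_2\bigl(k(\theta_1)-k(\theta_2)\bigr).
\end{align*}
We use (H3), the Lipschitz continuity of $\pi$, the local Lipschitz continuity of $\beta$, and $W\subset\CO$ to find
\[
\norm{g}+\norm{\beta(\phi_1)-\beta(\phi_2)}\le CY^{1/2},\qquad\norm{S}+\norm{R}\le C\bigl(1+\norm{\sigma_2}_W\bigr)Y^{1/2}.
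\]
By Young's inequality, $Y'+D\le C(1+\norm{\sigma_2}_W)Y+\norm{u}^2$. The Gronwall lemma then yields
\[
\sup_{[0,T]}Y+\int_0^TD\,\mathrm{d}t\le C\bigl(Y(0)+\norm{u}_{L^2(H)}^2\bigr).
\]
Since $\theta=w-\ell\phi$, this implies \eqref{eq:est3}.

For equal data we obtain $\theta=\phi=\sigma=0$, and then $\mu=0$ by \eqref{eq:ch2}. Each strong solution therefore coincides with the one constructed in Theorem~\ref{thm:reg} and obeys \eqref{eq:est1} and \eqref{eq:est2}. It follows that $C_3$ depends only on the data, which completes the proof of Theorem~\ref{thm:cd}.\qed

\end{document}
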